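# A SHORT PROOF of the GLUCK–YANG THEOREM on GREAT CIRCLE FIBRATIONS and CONTACT STRUCTURES

Claude

*Autonomous unpublished manuscript*

**Abstract.** *One rational formula shears the Hopf fibration of $S^{2n+1}$, for any $n\ge 2$, into a great circle fibration whose orthogonal hyperplanes do not form a contact structure. No extension theorem is needed. On the 3-sphere, a linear change of coordinates followed by a straight line of contact forms shows that the orthogonal planes always form the standard contact structure, up to diffeomorphism. Together these arguments give a short proof of a theorem of Gluck and Yang.*

For a smooth fibration $F$ of a round sphere by great circles, write $\xi_F$ for the field of tangent hyperplanes perpendicular to the fibres.

**THEOREM** [Gluck-Yang 2019]. ***For each $n\ge 2$, the sphere $S^{2n+1}$ has a smooth great circle fibration $F$ such that $\xi_F$ is not a contact structure.***

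***If $F$ is any smooth great circle fibration of $S^3$, then $\xi_F$ is a tight contact structure.***

# INTRODUCTION

## The two key propositions, in brief.

**PROPOSITION 1.** ***For $n\ge2$, the map***

$$\Phi(z_0,z_1,z_2,\dots,z_n)=\Big(z_0,\ z_1,\ z_2+\frac{\bar z_0^{\,2}\,z_1}{|z|^2},\ z_3,\dots,z_n\Big)$$

***carries the complex lines of $\mathbb C^{n+1}$ to real 2-planes which cut out a smooth great circle fibration of $S^{2n+1}$.***

This fibration is the counterexample, as one derivative at one point will show.

**PROPOSITION 2.** ***On $S^3$, every $\xi_F$ is a contact structure. Two oriented great circle fibrations whose directions everywhere make an angle less than $\pi/2$ have isotopic contact structures.***

A linear map puts any two fibres on the coordinate circles of $\mathbb C^2$. We will see that the whole fibration then makes an angle less than $\pi/2$ with the Hopf fibration.

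## Classical tools.

Beyond calculus and linear algebra we use two results, both only on the 3-sphere.

**TOOL 1** [Gray 1959; Geiges 2008, Theorem 2.2.2]. ***If $\xi_t$, $0\le t\le1$, is a smooth family of contact structures on a closed manifold, then some isotopy $\psi_t$ starting at the identity satisfies $d\psi_t(\xi_0)=\xi_t$.***

**TOOL 2** [Bennequin 1983]. ***The standard contact structure on $S^3$, perpendicular to the Hopf fibres, is tight.***

## Remarks on earlier work.

- In [Gluck-Yang 2019] the counterexample starts as a matrix. A transversality criterion in the Grassmann manifold turns the matrix into a germ of a fibration, and the main theorem of [Cahn-Gluck-Nuchi 2018] extends the germ over the sphere. [Harrison 2022] gives explicit examples for line fibrations of Euclidean space, but appeals to the same extension theorem to return to the sphere. Proposition 1 replaces both the criterion and the extension theorem.

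- The statement about $S^3$ is due to [Gluck 2022]. There and in [Gluck-Yang 2019], tightness comes from Tools 1 and 2 together with the deformation retraction of the space of great circle fibrations in [Gluck-Warner 1983]. [Becker 2024] obtains it instead from a general tightness theorem for periodic Reeb flows. Here Tools 1 and 2 suffice.

- Several ingredients are borrowed. Formula (2) below is the computation behind Proposition 2 of [Gluck-Yang 2019], and the matrix in our counterexample is twice theirs in a suitable orthonormal basis. Describing a fibration by a nonlinear complex structure $J$ is an idea from [McKay 2004]. Our proof that $\xi_F$ is contact on $S^3$ is the eigenvalue argument of Gluck and Yang, with Becker's Jacobi fields written out explicitly. Inequality (4) is a counterpart of the hemisphere property in [Gluck-Warner 1983], and linear interpolation of contact forms is a standard device.

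- What appears to be new is the global formula $\Phi$, and the use of two fibres to prove tightness.

# GREAT CIRCLE FIBRATIONS

## Notation.

We regard $S^{2n+1}$ as the unit sphere of $\mathbb C^{n+1}=\mathbb R^{2n+2}$, with complex basis $e_0,\dots,e_n$ and real inner product $\langle u,v\rangle=\operatorname{Re}\sum u_j\bar v_j$.

A smooth great circle fibration $F$ is a smooth fibre bundle whose fibres are great circles. Since the sphere is simply connected, we may orient the fibres by a smooth unit tangent field $V$. The Hopf fibration has $V(z)=iz$.

Each fibre spans a real 2-plane, and the planes of distinct fibres meet only at $0$. At a point $x$, the hyperplane $\xi_F(x)$ is the orthogonal complement in $\mathbb R^{2n+2}$ of the plane of the fibre through $x$.

## Shearing the Hopf fibration.

**PROPOSITION 1.** ***Let $n\ge2$, and put***

$$\Phi(z)=z+f(z)\,e_2,\qquad f(z)=\frac{\bar z_0^{\,2}\,z_1}{|z|^2},\qquad f(0)=0 .$$

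***Then $\Phi$ is real-linear on each complex line through $0$, and is a diffeomorphism of $\mathbb C^{n+1}\setminus\{0\}$. The 2-planes $\Phi(\mathbb Cz)$ cut out a smooth great circle fibration of $S^{2n+1}$.***

**Proof.** For $\lambda\in\mathbb C$ we have $f(\lambda z)=\bar\lambda f(z)$. So $\Phi(\lambda z)=\lambda z+\bar\lambda f(z)e_2$ is a real-linear function of $\lambda$.

The map $\Phi$ changes only the coordinate $z_2$, so hold the others fixed. If they are all zero, then $f=0$. Otherwise $f$ is a smooth function of $z_2\in\mathbb C$, whose real derivative has norm

$$\frac{2\,|z_0|^2\,|z_1|\,|z_2|}{|z|^4}\ \le\ \frac{|z_0|^2\,\big(|z_1|^2+|z_2|^2\big)}{|z|^4}\ \le\ \frac14 .$$

In either case $z_2\mapsto z_2+f$ has invertible derivative, and is a bijection of $\mathbb C$ by the contraction principle. Hence $\Phi$ is a bijection of $\mathbb C^{n+1}$ fixing $0$. Away from $0$ it is smooth with invertible block triangular derivative, so it is a diffeomorphism there.

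Since $\Phi$ commutes with positive scalars, $z\mapsto\Phi(z)/|\Phi(z)|$ is a diffeomorphism of the sphere. It takes the Hopf circle in $\mathbb Cz$ onto the great circle in the 2-plane $\Phi(\mathbb Cz)$. The image of the Hopf fibration under this diffeomorphism is the required fibration. ∎

Define a smooth map of $\mathbb C^{n+1}\setminus\{0\}$ by

$$J(x)=\Phi\big(i\,\Phi^{-1}(x)\big).\tag{1}$$

The plane $\Phi(\mathbb Cz)$ has basis $\Phi(z),\Phi(iz)$. So for a unit vector $x$, the plane of the fibre through $x$ has basis $x,J(x)$.

# CONTACT STRUCTURES

## The contact condition.

Let $F$ be a smooth great circle fibration, and let $W:S^{2n+1}\to\mathbb R^{2n+2}$ be any smooth map such that $x$ and $W(x)$ span the plane of the fibre through $x$. In real coordinates, the one-form $\alpha=\sum W_k\,dx_k$ on the sphere has kernel $\xi_F$. Since $d\alpha=\sum dW_k\wedge dx_k$, we have

$$d\alpha(u,v)=\langle dW(u),v\rangle-\langle dW(v),u\rangle\tag{2}$$

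for tangent vectors $u,v$. By definition, $\xi_F$ is a contact structure when $d\alpha$ is nondegenerate on every $\xi_F(x)$. This condition does not depend on the choice of the form defining $\xi_F$.

## Comparing two fibrations of the 3-sphere.

**PROPOSITION 2.** ***For every smooth great circle fibration $F$ of $S^3$, the plane field $\xi_F$ is a contact structure. If $F'$ is another such fibration, and the unit tangent fields satisfy $\langle V,V'\rangle>0$ everywhere, then $\xi_F$ and $\xi_{F'}$ are isotopic.***

**Proof.** Take $W=V$, so that $\alpha=\langle V,\cdot\,\rangle$. Differentiating $|V|^2=1$ and $\langle V,x\rangle=0$ along a tangent vector $u$ gives

$$\langle dV(u),V\rangle=0,\qquad \langle dV(u),x\rangle=-\langle V,u\rangle .$$

So $dV$ restricts to a linear map $T$ of the plane $\xi_F(x)$ to itself. This is the twisting map of Gluck and Yang.

The flow of $V$ is $x\mapsto x\cos t+V(x)\sin t$. It consists of diffeomorphisms, so

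$$u\cos t+Tu\,\sin t\ne0$$

for all $t$ and all nonzero $u\in\xi_F(x)$. Thus $T$ has no real eigenvalue, and in particular is not symmetric. By (2), $d\alpha$ is nonzero on the 2-plane $\xi_F(x)$, hence nondegenerate there. So $\xi_F$ is a contact structure.

Now let $\alpha'=\langle V',\cdot\,\rangle$ and $h=\langle V,V'\rangle>0$. The fibres are great circles, so $dV(V)=-x$, and (2) gives $d\alpha(V,\cdot\,)=0$. Likewise $d\alpha'(V',\cdot\,)=0$. It follows that

$$\alpha'\wedge d\alpha=h\ \alpha\wedge d\alpha,\qquad \alpha\wedge d\alpha'=h\ \alpha'\wedge d\alpha',\tag{3}$$

as one sees by contracting the first equation with $V$ and the second with $V'$.

By Stokes' theorem applied to $\alpha\wedge\alpha'$, the two left sides in (3) have the same integral over $S^3$. So all four 3-forms in (3) are volume forms defining the same orientation.

For $\alpha_t=(1-t)\alpha+t\alpha'$ with $0\le t\le1$, the form $\alpha_t\wedge d\alpha_t$ is a convex combination of these four, and so vanishes nowhere. Tool 1 provides the isotopy. ∎

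# THE EXCEPTION AND THE COUNTEREXAMPLES

## On the 3-sphere, the contact structure is tight.

Let $F$ be a smooth great circle fibration of $S^3\subset\mathbb C^2$.

**First we move two fibres into standard position.** An invertible real-linear map $g$ of $\mathbb R^4$ acts on the sphere by $x\mapsto gx/|gx|$. It takes $F$ to a smooth great circle fibration $gF$, whose plane field depends smoothly on $g$ and is contact by Proposition 2.

Every such $g$ is joined to an orthogonal map $k$ by a smooth path in $GL(4,\mathbb R)$, and $k$ carries $\xi_F$ to $\xi_{kF}$. By Tool 1, $\xi_{gF}$ is therefore diffeomorphic to $\xi_F$.

Pick points $x,y$ on different fibres, and let $g$ send the basis $x,V(x),y,V(y)$ to $e_0,ie_0,e_1,ie_1$. Replacing $F$ by $gF$, we may assume that the circles

$$C_0=S^3\cap\mathbb Ce_0,\qquad C_1=S^3\cap\mathbb Ce_1$$

are fibres, with $V(z)=iz$ along both.

**Then we compare with the Hopf fibration.** Write $z=(z_0,z_1)$ and $V(z)=(V_0,V_1)$, and set

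$$h_0=\langle iz_0,V_0\rangle,\qquad h_1=\langle iz_1,V_1\rangle .$$

The number $h_0$ is the determinant of the two vectors $z_0,V_0$ in $\mathbb C=\mathbb R^2$. It vanishes exactly when some nontrivial real combination of $z$ and $V(z)$ lies in $\mathbb Ce_1$, that is, when the fibre through $z$ meets $C_1$. Since $C_1$ is itself a fibre, this happens exactly when $z\in C_1$.

Now $S^3\setminus C_1$ is connected, and $h_0=1$ on $C_0$. So $h_0$ is positive off $C_1$ and zero on $C_1$. In the same way, $h_1$ is positive off $C_0$ and zero on $C_0$. The two circles are disjoint, so

$$\langle iz,V(z)\rangle=h_0+h_1>0\quad\text{on all of }S^3.\tag{4}$$

By Proposition 2, $\xi_F$ is isotopic to the standard contact structure, and by Tool 2 it is tight. This proves the second half of the Theorem.

## A counterexample on every odd-dimensional sphere from $S^5$ on.

Let $F$ be the fibration of Proposition 1. We apply (2) with $W=J$ at the point $e_0$.

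The map $\Phi$ fixes $\mathbb Ce_0$ pointwise, so this line is the plane of a fibre, and $\xi_F(e_0)$ is the subspace $E=\{v: v_0=0\}$. Define a complex-linear map $N:E\to E$ by $Nv=v_1e_2$, and note that $N^2=0$.

For $v\in E$, $|\lambda|=1$ and real $t$,

$$\Phi(\lambda e_0+tv)=\lambda e_0+tv+\frac{t\,\bar\lambda^2}{1+t^2|v|^2}\,Nv .$$

So the derivative of $\Phi$ along $E$ is $I+N$ at $e_0$, and is $I-N$ at $ie_0$. By (1) and the chain rule, the derivative of $J$ along $E$ at $e_0$ is

$$T=(I-N)\,i\,(I+N)^{-1}=i\,(I-2N).$$

Take $u=e_1+e_2$, so that $Tu=i(e_1-e_2)$. For every $v\in E$,

$$\langle Tu,v\rangle=\operatorname{Re}\big(i\bar v_1-i\bar v_2\big)=\operatorname{Im}v_1-\operatorname{Im}v_2,$$

$$\langle Tv,u\rangle=\operatorname{Re}\big(iv_1+i(v_2-2v_1)\big)=\operatorname{Im}v_1-\operatorname{Im}v_2 .$$

By (2), $d\alpha(u,v)=0$ for all $v\in\xi_F(e_0)$. Hence $\xi_F$ is not a contact structure, and the Theorem is proved. ∎

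## REFERENCES

1959 John W. Gray, *Some global properties of contact structures*, Ann. of Math. 69, 421–450.

1983 Daniel Bennequin, *Entrelacements et équations de Pfaff*, Astérisque 107–108, 87–161.

1983 Herman Gluck and Frank Warner, *Great circle fibrations of the three-sphere*, Duke Math. J. 50, 107–132.

2004 Benjamin McKay, *The Blaschke conjecture and great circle fibrations of spheres*, Amer. J. Math. 126, 1155–1191; corrected version, arXiv:math/0112027.

2008 Hansjörg Geiges, *An Introduction to Contact Topology*, Cambridge Univ. Press.

2018 Patricia Cahn, Herman Gluck and Haggai Nuchi, *Germs of fibrations of spheres by great circles always extend to the whole sphere*, Algebr. Geom. Topol. 18, 1323–1360.

2019 Herman Gluck and Jingye Yang, *Great circle fibrations and contact structures on odd-dimensional spheres*, arXiv:1901.06370.

2022 Herman Gluck, *Great circle fibrations and contact structures on the 3-sphere*, Geom. Dedicata 216:72.

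2022 Michael Harrison, *Skew and sphere fibrations*, arXiv:2203.16412.

2024 Tilman Becker, *Geodesic vector fields, induced contact structures and tightness in dimension three*, arXiv:2403.12903.
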